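# A short proof of the classification of irreducible modules for the even symplectic fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe proved that the even part of the vertex operator superalgebra of $d$ pairs of symplectic fermions has exactly four irreducible modules. We give a short proof, uniform in $d$, that derives no relations in Zhu's algebra. Its core is a sharp bound on the $C_2$-quotient, obtained from one identity in an exterior algebra and three evaluations of a derivation. The same argument proves $C_2$-cofiniteness and irrationality and determines Zhu's algebra.

## 1. Introduction

Let $\mathfrak h$ be a complex symplectic vector space of dimension $2d\ge 2$. Let $SF$ be the associated symplectic fermion vertex operator superalgebra, and $SF(\theta)$ its parity-twisted Fock module. Superscripts $\pm$ denote even and odd parts. Put
$$V=SF^+,\qquad N_d=2^{2d-1}+8d^2+1 .$$

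**Theorem.** *For every $d\geq 1$ the following hold.*

1. *The $V$-modules $SF^+$, $SF^-$, $SF(\theta)^+$, $SF(\theta)^-$ are irreducible and pairwise non-isomorphic. Every irreducible $V$-module (ordinary, $\mathbb N$-graded or weak) is isomorphic to one of them.*
2. *$V$ is $C_2$-cofinite and is not rational.*
3. *Zhu's algebra is*
$$A(V)\cong \Lambda^{\rm ev}(\mathfrak h)\times M_{2d}(\mathbb C)\times\mathbb C\times M_{2d}(\mathbb C),$$
*and $\dim A(V)=\dim V/C_2(V)=N_d$.*

Part 1 is the main theorem of Abe [A, Theorem 4.2], who also proved part 2. Part 3 is due to Abe for $d=1$ and to Adamović and Čeperić [AČ] in general.

### Earlier proofs

Abe first finds strong generators of $V$ and derives a long list of relations among them in $A(V)$. He then reconstructs the simple modules from these relations, treating $d=1$ and $d\ge2$ separately. The case $d=1$ is the triplet algebra $\mathcal W(2)$, also treated in [GK] and [AM]. McRae [Mc, Theorem 5.4] recovers the classification for all $d$ by extension theory, starting from the rigid tensor category of $\mathcal W(2)$-modules.

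The closest predecessor of our proof is [AČ]. It establishes
$$N_d\le \dim A(V)\le \dim V/C_2(V)\le N_d ,\tag{1}$$
obtaining the first inequality from known modules and the Chinese remainder theorem. We adopt that strategy and arrive at the same spanning set of $V/C_2(V)$. The hard part of (1) is the last inequality. In [AČ] its proof uses Abe's relations for $d=1$, further cubic relations for $d\geq2$, and a "Technical Lemma" on monomials of length four that splits into many cases.

Riesen [R] has recently proved that $C_2$-cofiniteness passes to finite orbifolds of simple vertex operator algebras of CFT type. That theorem is stated for purely even algebras and does not give the exact bound needed in (1).

### What is new

The statements in the Theorem are known. The contribution is the proof, and specifically the direct proof of the last inequality of (1) in Section 3.

- One three-term identity handles all monomials of length at least four (Lemma 1). It replaces both the strong generation theorem of [A] and the case analysis of [AČ].
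- All the vanishing of quadratic monomials that we need follows from a single relation of weight seven (Lemma 2). No relations between different pairs of fermions have to be found separately.

The idea behind Lemma 1 is to translate invariant subsets of the factors of a monomial, a principle also used in [R]. Formula (6) and steps (i) and (ii) of Lemma 2 have counterparts for $d=1$ in [A, §3.3]. All of these are proved here. We assume only the standard construction of the Fock modules and the general facts (F1)–(F3) below.

## 2. Definitions and general facts

### Fock spaces

Consider operators $a_r$, linear in $a\in\mathfrak h$, with
$$a_rb_s+b_sa_r=r\langle a,b\rangle\,\delta_{r+s,0}.$$
We use three Fock spaces. Each is the exterior algebra on its creation operators, applied to a vacuum vector that all the other $a_r$ kill.

| space | indices | creation operators | vacuum |
|---|---|---|---|
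| $SF$ | $r\in\mathbb Z$ | $r<0$ | $\mathbf 1$ |
| $\widehat{SF}$ | $r\in\mathbb Z$ | $r\le 0$ | $\hat{\mathbf 1}$ |
| $SF(\theta)$ | $r\in\frac12+\mathbb Z$ | $r<0$ | $\mathbf 1_\theta$ |

The standard free-field construction ([FLM], [L1], [L2]) makes $SF$ a vertex operator superalgebra, $\widehat{SF}$ an $\mathbb N$-graded $SF$-module, and $SF(\theta)$ a twisted module. Write $a(z)=\sum_r a_rz^{-r-1}$, $\partial^{(n)}=\partial_z^n/n!$ and $Y(v,z)=\sum_p v_{(p)}z^{-p-1}$. On $SF$ and $\widehat{SF}$,
$$Y(a^1_{-n_1}\cdots a^k_{-n_k}\mathbf 1,z)={:}\,\partial^{(n_1-1)}a^1(z)\cdots\partial^{(n_k-1)}a^k(z)\,{:}\,.\tag{2}$$
On $SF(\theta)$ we need only the case $k=2$. There (2) holds up to adding a scalar multiple of $z^{-n_1-n_2}$.

The conformal vector is $\omega=\sum_i e^i_{-1}f^i_{-1}\mathbf 1$, for a symplectic basis with $\langle f^i,e^j\rangle=\delta_{ij}$. The operator $a_{-r}$ raises weight by $r$, and $\mathbf 1_\theta$ has weight $-d/8$. These are the conventions of [A].

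For $m\ge1$ put $Q_m(a,b)=a_{-m}b_{-1}\mathbf 1\in V$. By (2),
$$Q_m(a,b)_{(p)}=\sum_{r+s=p-m}\binom{-r-1}{m-1}\,{:}a_rb_s{:}\,,\tag{3}$$
up to an additive scalar in the twisted case.

### General facts

The following hold for any vertex operator algebra $V=\bigoplus_{n\ge0}V_n$ with $V_0=\mathbb C\mathbf 1$. Write $T=L_{-1}$.

**(F1)** [Z, §4.4] The space $C_2(V)=\operatorname{span}\{u_{(-2)}v: u,v\in V\}$ contains $TV$. It is stable under $u_{(-1)}$ and $u_{(0)}$ for all $u\in V$.

**(F2)** [Z, §2], [DLM] Zhu's associative algebra is $A(V)=V/O(V)$, where $O(V)$ is spanned by the vectors $\sum_{i\ge0}\binom{\operatorname{wt}u}{i}u_{(i-2)}v$ with $u,v$ homogeneous. It acts on the top level $M(0)$ of any $\mathbb N$-graded module $M$ by $[v]\mapsto o(v)=v_{(\operatorname{wt}v-1)}$. The assignment $M\mapsto M(0)$ is a bijection from isomorphism classes of irreducible $\mathbb N$-graded modules, normalized by $M(0)\ne0$, to those of simple $A(V)$-modules.

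**(F3)** [ABD, §5] If $\dim V/C_2(V)<\infty$, every irreducible weak $V$-module is ordinary. We use this only to include weak modules in part 1.

Each spanning vector of $O(V)$ equals $u_{(-2)}v$ plus terms of lower weight. By induction on weight, homogeneous vectors that span $V$ modulo $C_2(V)$ also span it modulo $O(V)$. This gives the well-known middle inequality of (1).

## 3. The upper bound

From now on $V=SF^+$, and $\equiv$ denotes congruence modulo $C_2(V)$. Identify $SF$ with the exterior algebra on the generators $a_{-n}$, $n\geq1$. Juxtaposition denotes the exterior product, and the *length* of a monomial is its number of factors. Then $T$ is the even derivation with $Ta_{-n}=n\,a_{-n-1}$.

Let $u$ be a monomial of length two and let $p\le0$. By (2), $u_{(p)}$ is a sum of multiples of operators $a_rb_s$ with $r+s<0$. These satisfy
$$[a_rb_s,c_{-n}]=n\langle b,c\rangle\delta_{s,n}\,a_r-n\langle a,c\rangle\delta_{r,n}\,b_s .$$
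So $[u_{(p)},c_{-n}]$ is a linear combination of creation operators. Moving $u_{(p)}$ through $v$ to the vacuum gives
$$u_{(p)}v=(u_{(p)}\mathbf 1)\,v+Dv,\tag{4}$$
where $D$ is the **length-preserving derivation** with $Dc_{-n}=[u_{(p)},c_{-n}]$. For $p=0,-1,-2$, the vector $u_{(p)}\mathbf 1$ is $0$, $u$, $Tu$ respectively. When $u=Q_m(a,b)$, formula (3) gives
$$Dc_{-n}=n\binom{\ell-1}{m-1}\langle b,c\rangle\, a_{-\ell}-n\binom{-n-1}{m-1}\langle a,c\rangle\, b_{-\ell},\qquad \ell=m+n-p.\tag{5}$$

**Lemma 1.** *Modulo $C_2(V)$, the space $V$ is spanned by the monomials of length two and the monomials $a^1_{-1}\cdots a^{2j}_{-1}$, $j\geq0$.*

*Proof.* For any three generators $x,y,z$, the Leibniz rule and anticommutativity give
$$2\,(Tx)\,y\,z=T(xy)\,z-T(xz)\,y-T(yz)\,x .$$
Consider a monomial of even length $k\ge4$ that has a factor $a_{-n}$ with $n\ge2$. It is a multiple of $(Tx)yzw$, where $x=a_{-n+1}$ and $w$ is a monomial of length $k-3$. By the identity, it is a linear combination of three products $(Tu)v$, with $u,v\in V$ of lengths $2$ and $k-2$. By (4),
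$$(Tu)v=u_{(-2)}v-Dv\equiv -Dv ,$$
and $Dv$ is a combination of monomials of length $k-2$. Induction on $k$ finishes the proof. $\square$

It remains to treat length two. By (F1),
$$T(a_{-i}b_{-j})=i\,a_{-i-1}b_{-j}+j\,a_{-i}b_{-j-1}\equiv0 .$$
Induction on $j$ gives
$$a_{-i}b_{-j}\equiv(-1)^{j-1}\binom{i+j-2}{j-1}\,Q_{i+j-1}(a,b).\tag{6}$$
Let $q_n(a,b)$ be the class of $Q_n(a,b)$ in $V/C_2(V)$. The case $i=1$ of (6) says that $q_n(b,a)=(-1)^nq_n(a,b)$. Thus the bilinear map $q_n$ is symmetric for even $n$ and alternating for odd $n$.

**Lemma 2.** *(i) $q_6=0$. (ii) $q_n=0$ for $n\ge8$. (iii) The values of $q_7$ span a space of dimension at most one.*

*Proof.* We apply (4) and (5) three times. Each time the product term in (4) vanishes.

(i) Take $u=Q_2(b,b)$, $p=-2$ and $v=Q_2(c,b)$. Both $Tu=2b_{-3}b_{-1}$ and $v$ contain $b_{-1}$, so $(Tu)v=0$. By (5), $Db_{-1}=0$ and $Dc_{-2}=16\langle b,c\rangle b_{-6}$. Hence
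$$Q_2(b,b)_{(-2)}\,Q_2(c,b)=16\,\langle b,c\rangle\, Q_6(b,b).$$
The form is nondegenerate, so $q_6(b,b)=0$ for all $b$. Since $q_6$ is symmetric, $q_6=0$.

(ii) Take $u=Q_m(a,b)$ with $m\ge1$, $p=-1$ and $v=Q_6(a,b)$. Both $u$ and $v$ contain $b_{-1}$, so $uv=0$. By (5),
$$Da_{-6}=6\binom{m+6}{m-1}\langle b,a\rangle\, a_{-m-7},\qquad Db_{-1}=(-1)^{m+1}m\,\langle b,a\rangle\, b_{-m-2}.$$
By (i) and (F1), $u_{(-1)}v\equiv0$. Using (6), this reads
$$\langle b,a\rangle\left[6\binom{m+6}{m-1}+m\binom{m+6}{m+1}\right]q_{m+7}(a,b)=0 .$$
The bracket is positive. So the bilinear map $q_{m+7}$ vanishes on the dense set of pairs with $\langle b,a\rangle\ne0$, and hence vanishes identically.

(iii) Suppose $\langle a,b\rangle=0$ and $b\neq0$, and choose $c$ with $\langle c,b\rangle=1$. Take $u=Q_1(a,c)$, $p=0$ and $v=Q_6(b,b)$. By (5), $Db_{-n}=n\,a_{-n-1}$. By (i), (F1) and (6),
$$0\equiv u_{(0)}v=6\,a_{-7}b_{-1}-a_{-2}b_{-6}\equiv 12\,Q_7(a,b).$$
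So $q_7$ vanishes on all orthogonal pairs.

For a linear functional $\lambda$ on $V/C_2(V)$, write $\lambda(q_7(a,b))=\langle a,Sb\rangle$ with $S\in\operatorname{End}\mathfrak h$. Then $Sb\in(b^\perp)^\perp=\mathbb Cb$ for every $b$, so $S$ is a scalar. Thus every $\lambda\circ q_7$ is a multiple of $\langle\cdot,\cdot\rangle$, which proves (iii). $\square$

By Lemmas 1 and 2 and formula (6), $V/C_2(V)$ is spanned by the following.

| classes | dimension at most |
|---|---|
| $a^1_{-1}\cdots a^{2j}_{-1}$, $j\ge0$ (these include the values of $q_1$) | $2^{2d-1}$ |
| values of the symmetric maps $q_2,q_4$ | $2\cdot d(2d+1)$ |
| values of the alternating maps $q_3,q_5$ | $2\cdot d(2d-1)$ |
| values of $q_7$ | $1$ |

Adding up,
$$\dim A(V)\le\dim V/C_2(V)\le N_d .\tag{7}$$

## 4. The lower bound

**Lemma 3.** *The $V$-modules $SF^\pm$ and $SF(\theta)^\pm$ are irreducible and pairwise non-isomorphic.*

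*Proof.* Let $F$ be $SF$ or $SF(\theta)$. Let $U\subset F^\pm$ be a nonzero $V$-submodule, and let $v\in U$. Fix $a,b\in\mathfrak h$ and $k\in\mathbb Z$. Only finitely many of the vectors $v_r={:}a_rb_{k-r}{:}\,v$ are nonzero. By (3),
$$\sum_r\binom{-r-1}{m-1}v_r\in U\qquad\text{for all } m\ge1 .$$
These binomial coefficients span all polynomials in $r$, so interpolation gives $v_r\in U$ for each $r$. As ${:}a_rb_s{:}$ and $a_rb_s$ differ by a scalar, $U$ is stable under all products of an even number of the operators $a_r$.

The $a_r$ with $r>0$ span the partial derivatives of the exterior algebra $F$. Suitable derivatives take any $v\ne0$ to a nonzero multiple of the vacuum, and the vacuum generates $F$. So if $0\ne v\in U$, every $w\in F^\pm$ equals $Xv$ for some polynomial $X$ in the operators $a_r$. Since $v$ and $w$ have the same parity, we may discard the odd part of $X$. Hence $U=F^\pm$.

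The top levels of $SF^+$, $SF^-$, $SF(\theta)^+$, $SF(\theta)^-$ are $\mathbb C\mathbf 1$, $\mathfrak h_{-1}\mathbf 1$, $\mathbb C\mathbf 1_\theta$, $\mathfrak h_{-1/2}\mathbf 1_\theta$. Their pairs (dimension, weight) are
$$(1,\,0),\qquad(2d,\,1),\qquad\left(1,\,-\tfrac d8\right),\qquad\left(2d,\,\tfrac12-\tfrac d8\right).\tag{8}$$
These four pairs are distinct for every $d\geq 1$. $\square$

**Lemma 4** (cf. [AČ, §3]). *There is a surjective algebra homomorphism*
$$\pi:A(V)\longrightarrow\Lambda^{\rm ev}(\mathfrak h)\times M_{2d}(\mathbb C)\times\mathbb C\times M_{2d}(\mathbb C).$$

*Proof.* The top level of $\widehat{SF}$ is the exterior algebra $\Lambda(\mathfrak h)$ on the operators $a_0$. It is killed by all $a_r$ with $r>0$. Let $v=a^1_{-n_1}\cdots a^k_{-n_k}\mathbf 1\in V$. By (2), $o(v)$ is a sum of normally ordered products whose indices add up to $0$. On the top level only the term with all indices zero survives, so
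$$o(v)=\pm\, a^1_0\cdots a^k_0 .$$
Hence the image of $A(V)$ in $\operatorname{End}\Lambda(\mathfrak h)$ is $\Lambda^{\rm ev}(\mathfrak h)$, acting by left multiplication. The elements of positive degree form a nilpotent ideal of codimension one. So this algebra has a unique simple module, which is one-dimensional and is killed by $[\omega]$.

By Lemma 3 and (F2), the top levels of $SF^-$, $SF(\theta)^+$ and $SF(\theta)^-$ are simple $A(V)$-modules. By Burnside's theorem they give surjections of $A(V)$ onto $M_{2d}(\mathbb C)$, $\mathbb C$ and $M_{2d}(\mathbb C)$.

We now have four quotients $A(V)/I_j$, each with exactly one simple module. The dimensions and $[\omega]$-eigenvalues of these modules are the four distinct pairs (8). If $I_i+I_j\neq A(V)$ for some $i\ne j$, a simple module of $A(V)/(I_i+I_j)$ would be a simple module of both quotients, which is impossible. So the ideals $I_j$ are pairwise comaximal, and the Chinese remainder theorem gives $\pi$. $\square$

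## 5. Proof of the Theorem

The target of $\pi$ has dimension $2^{2d-1}+4d^2+1+4d^2=N_d$. By (7), $\pi$ is an isomorphism and both inequalities in (7) are equalities. This proves part 3 and $C_2$-cofiniteness.

It follows that $A(V)$ has exactly four simple modules. By (F2), $V$ has exactly four irreducible $\mathbb N$-graded modules, and these must be the four in Lemma 3. Irreducible ordinary modules are $\mathbb N$-graded, and irreducible weak modules are ordinary by (F3). This proves part 1.

Finally, $L_0$ is diagonalizable on each of the four irreducible modules. On the top level of $\widehat{SF}$ it acts as the nonzero nilpotent operator $\sum_ie^i_0f^i_0$. So the $\mathbb N$-graded $V$-module $\widehat{SF}$ is not completely reducible, and $V$ is not rational. This completes part 2. $\blacksquare$
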